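\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,xspace}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\bcc}{\textsc{Binary Constrained Clustering}\xspace}
\newcommand{\gfr}{\textsc{Low GF(2)-Rank Approximation}\xspace}
\newcommand{\boolr}{\textsc{Low Boolean-Rank Approximation}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\hd}{d_H}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\sat}{\operatorname{sat}}
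\newcommand{\unsat}{\operatorname{unsat}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\best}{\mathsf{best}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\defproblem}[3]{\medskip\noindent\fbox{\begin{minipage}{.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\medskip}

\title{Near-Optimal Deterministic Approximation Schemes for\\ Low-Rank Binary Matrix Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic $(1+\eps)$-approximation algorithm for \bcc of $n$ vectors in $\{0,1\}^m$ with $k$ centers that runs in time $k^{\OO(k/\eps^2)}\cdot nm$. The earlier linear and near-linear time schemes are randomized, and the best of them has exponent $\tilde\OO(k^2/\eps^2)$. More generally, our running time is $k^{\OO(\rho/\eps^2)}\cdot nm$, where $\rho\le k$ is the dimension of the constraints over GF(2). For \gfr with rank $r$ this is $2^{\OO(r^2/\eps^2)}\cdot nm$, whereas the earlier fixed-parameter schemes are doubly exponential in $r$. Both exponents are nearly optimal. Unless \textsc{3-SAT} with $M$ clauses has a randomized $2^{M^{1-\Omega(1)}}$-time algorithm, neither can be replaced by its $(1-\beta)$-th power for any $\beta>0$, and this holds for every polynomial trade-off between $1/\eps$ and $k$ or $r$. The main tool is a sampling lemma for decoding linear codes, based on an analogue of Lewis weights over GF(2).
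\end{abstract}

\section{Introduction}

Fomin, Golovach, Lokshtanov, Panolan and Saurabh~\cite{FGLPS} showed that many problems about approximating binary matrices are special cases of one clustering problem, in which the centers must obey a constraint in each coordinate. We study how fast this problem can be approximated.

\begin{definition}[Solutions]
Let $\RR=(R_1,\dots,R_m)$, where each $R_i\subseteq\{0,1\}^k$ is a nonempty relation. A tuple $C=(c_1,\dots,c_k)$ of vectors from $\{0,1\}^m$ is a \emph{solution} if $(c_1[i],\dots,c_k[i])\in R_i$ for every $i$.
\end{definition}

We write $\hd(x,C)$ for the Hamming distance from $x$ to a nearest vector of $C$.

\defproblem{\bcc}{A multiset $X$ of $n$ vectors from $\{0,1\}^m$, an integer $k\ge2$, and relations $\RR=(R_1,\dots,R_m)$, each given as a list of $k$-tuples.}{Find a solution $C$ minimizing $\cost(X,C)=\sum_{x\in X}\hd(x,C)$.}

The main theorem of~\cite{FGLPS} is a randomized $(1+\eps)$-approximation algorithm with running time
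\[
2^{\OO(\frac{k^4}{\eps^2}\log\frac1\eps)}\cdot(1/\eps)^{\OO(\frac{k}{\eps^2}\log\frac1\eps)}\cdot nm .
\]
The same paper gives a deterministic scheme with running time $m\cdot n^{\OO(\frac{k^2}{\eps^2}\log\frac1\eps)}$. Our bound depends on the following parameter.

\begin{definition}[Dimension of $\RR$]
Let $\VV(\RR)\subseteq\F_2^k$ be the linear span of all vectors $t+t'$, where $t$ and $t'$ belong to the same relation $R_i$. The \emph{dimension} of $\RR$ is $\rho=\max\{1,\dim\VV(\RR)\}$.
\end{definition}

Note that $\rho\le k$ and $|R_i|\le2^\rho$. Our main result improves both theorems of~\cite{FGLPS}.

\begin{theorem}\label{thm:main}
Given $0<\eps\le1$ and an instance of \bcc of dimension $\rho$, a $(1+\eps)$-approximate solution can be computed deterministically in time $k^{\OO(\rho/\eps^2)}\cdot nm$. In particular, time $k^{\OO(k/\eps^2)}\cdot nm$ always suffices.
\end{theorem}

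The exponent $\tilde\OO(k/\eps^2)$ is nearly optimal under the \emph{Almost Exponential Time Hypothesis} (Almost ETH) of Manurangsi, see~\cite{KM}. We use its randomized form: for no $\beta>0$ can a bounded-error randomized algorithm decide \textsc{3-SAT} with $M$ clauses in time $\OO(2^{M^{1-\beta}})$. We assume neither ETH nor Gap-ETH; see~\cite{MIT} for the present status of ETH.

\begin{theorem}\label{thm:lower}
Assume Almost ETH and fix $\beta>0$ and $\theta\ge0$. No randomized algorithm, given $\eps$ and an instance $J$ of \bcc with $k=\lceil2\eps^{-\theta}\rceil$, finds a $(1+\eps)$-approximate solution in time $2^{\OO((k/\eps^2)^{1-\beta})}\cdot|J|^{\OO(1)}$.
\end{theorem}

\subsection{Applications of the main theorem}

\defproblem{\gfr}{A binary $m\times n$ matrix $A$ and an integer $r\ge1$.}{Find a binary matrix $B$ of GF(2)-rank at most $r$ that differs from $A$ in as few entries as possible.}

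In \boolr, the matrix $B$ must instead be the Boolean product of an $m\times r$ and an $r\times n$ matrix. Both problems reduce to \bcc~\cite[Lemmas 1 and 2]{FGLPS}. One takes the columns of $A$ as $X$, indexes $k=2^r$ centers by the vectors $v\in\{0,1\}^r$, and lets every relation be
\[
R=\bigl\{(\ip uv)_{v\in\{0,1\}^r}: u\in\{0,1\}^r\bigr\},
\]
with the inner product taken over GF(2) or over the Boolean semiring. Over GF(2) this relation is a linear space of dimension $r$. Hence Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:rank}
There are deterministic $(1+\eps)$-approximation algorithms $(i)$ for \gfr with running time $2^{\OO(r^2/\eps^2)}\cdot nm$, and $(ii)$ for \boolr with running time $2^{\OO(r2^r/\eps^2)}\cdot nm$.
\end{corollary}

In part $(i)$, the quadratic dependence on both $r$ and $1/\eps$ is nearly optimal.

\begin{theorem}\label{thm:lowerrank}
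Assume Almost ETH and fix $\beta>0$ and $\theta\ge0$. No randomized algorithm, given $\eps$ and an instance of \gfr with $r=\lceil\eps^{-\theta}\rceil$, finds a $(1+\eps)$-approximate solution in time $2^{\OO((r^2/\eps^2)^{1-\beta})}\cdot(nm)^{\OO(1)}$.
\end{theorem}

The case $\theta=0$ is the rank-one problem, where the two notions of rank coincide. We do not claim that the dependence on $r$ in part $(ii)$ is optimal.

\subsection{Binary clustering and variants}

\textsc{Binary $k$-Means} is the case where every $R_i$ equals $\{0,1\}^k$. In \textsc{Binary Projective Clustering} one seeks $k$ subspaces of $\F_2^m$ of dimension at most $r$, and each input vector pays its distance to their union. The product of $k$ copies of the relation $R$ above expresses this with $k2^r$ centers and dimension $kr$.

\begin{corollary}
There are deterministic $(1+\eps)$-approximation algorithms $(i)$ for \textsc{Binary $k$-Means} with running time $k^{\OO(k/\eps^2)}\cdot nm$, and $(ii)$ for \textsc{Binary Projective Clustering} with running time $2^{\OO(kr(r+\log k)/\eps^2)}\cdot nm$.
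\end{corollary}

\subsection{Previous work}

\paragraph{Binary Constrained Clustering.}
The best dependence on $k$ and $\eps$ that we know of is due to Bhattacharya, Goyal, Jaiswal and Kumar~\cite{BGJK}. Their randomized algorithm runs in time $2^{\tilde\OO(k^2/\eps^2)}(\log n)^k\cdot nm$ and uses the sampling lemma of~\cite{FGLPS}, which draws $\Theta(\frac{k^2}{\eps^2}\log\frac1\eps)$ vectors in total. We are not aware of an earlier deterministic scheme for this problem with running time $f(k,\eps)(nm)^{\OO(1)}$. For unconstrained Euclidean clustering, Cohen-Addad, Saulpic and Schwiegelshohn~\cite{CSS} gave one with $f=2^{k^2\log^3k/\eps^{\OO(1)}}$.

\paragraph{Low-rank approximation.}
Independently of~\cite{FGLPS}, Ban et al.~\cite{Ban} obtained an almost linear time scheme with dependence $(1/\eps)^{2^{\OO(r)}/\eps^2}$. Over GF(2) they also gave a scheme with running time $n\cdot m^{\mathrm{poly}(r/\eps)}$. Velingker, V\"otsch, Woodruff and Zhou~\cite{VVWZ} reached time $2^{\mathrm{poly}(r/\eps)}(nm)^{\OO(1)}$ over GF(2), but their output has rank $\OO(r\log n/\eps)$. They keep the rank equal to $r$ in the different setting where the factors are multiplied over the reals.

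\paragraph{Lower bounds.}
Under ETH, Ban et al.~\cite{Ban} showed that the exponent must be at least some small power of $1/\eps$, and over GF(2) at least some small power of $r$. Their doubly exponential lower bound concerns a general problem that includes Boolean rank, so it does not conflict with Corollary~\ref{cor:rank}$(i)$. Karthik and Minzer~\cite{KM} ruled out time $2^{(k/\eps)^{1-\beta}}$ for Euclidean $k$-means and $k$-median under Almost ETH. Golowich~\cite{Gol} studies related questions for free games.

\paragraph{Code sparsification.}
Khanna, Putterman and Sudan~\cite{KPS} showed that the weights of all words of a linear code of dimension $\rho$ are approximately preserved on $\tilde\OO(\rho/\eps^2)$ reweighted coordinates. Following Reis and Rothvoss~\cite{RR}, Basu, Kothari, Meka and Tudose~\cite{BKMT} removed the logarithmic factors for binary codes. We need to control distances to words \emph{outside} the code, which a sparsifier does not do. We do use the symmetry of a linear code under codeword flips, as in Oveis Gharan and Sahami~\cite{OS} and in~\cite{BKMT}.

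\subsection{Our approach}

\paragraph{Sampling lemma.}
As in~\cite{FGLPS,Ban,RSW}, we guess a small weighted sample together with its cluster labels, and compute the best centers for that sample. We show that $\OO(\rho/\eps^2)$ vectors suffice in total, so most clusters may receive none. The sample is obtained by repeated random halving. To decide which vectors can be halved safely, we construct weights for linear codes that play the role of Lewis weights in $\ell_1$ embedding and regression~\cite{Tal,CP,CD,PPP}.

\paragraph{Linear time algorithm.}
The sample can be taken from $k$ approximate centers and a pool of $\OO(k^3/\eps^2)$ vectors. Since the pool and the sample have the same dependence on $\eps$, enumerating the samples puts no factor $\log\frac1\eps$ in the exponent. The pool is drawn by importance sampling with a correction at the approximate centers, in the style of~\cite{FL,BGJK}. Its analysis uses only second moments, so it is easy to derandomize. For linear time we first compute a deterministic coreset. It combines a ring decomposition~\cite{Chen}, Gaussian smoothing, kernel herding~\cite{CWS} and merge-and-reduce~\cite{Mat}.

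\paragraph{Lower bounds.}
If $H$ edges of a graph get random signs, then the expected absolute value of the sum over the cut edges is of order $\sqrt H$, and it reveals how many edges are cut. Thus accuracy $\eps$ is enough to test about $1/\eps^2$ edges with one sign choice. This is the usual embedding of $\ell_2$ into $\ell_1$; related uses in hardness proofs appear in~\cite{BGGLT,Dan}. We arrange $k^{1-o(1)}$ such tests in a clustering instance and $r^{2-o(1)}$ in a rank-$r$ instance.

\medskip
Sections~\ref{sec:prelim} and~\ref{sec:sketch} fix notation. Sections~\ref{sec:weights} and~\ref{sec:sampling} prove the sampling lemma. Sections~\ref{sec:pool} and~\ref{sec:coreset} construct the pool and the coreset, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. The lower bounds are in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

We write $[N]=\{1,\dots,N\}$, and $\log$ is the binary logarithm. A binary vector $v$ is identified with its support, so $|v|$ is its number of ones, and $\omega(v)=\sum_{x\in v}\omega_x$ for weights $\omega$. Addition of binary vectors modulo $2$ is denoted by $\oplus$, or by $+$ inside a vector space over $\F_2$. We work on a RAM with words of $\OO(\log nm)$ bits and assume that $1/\eps$ is an integer. Every number in our algorithm occupies $k^{\OO(1/\eps^2)}$ words, so the cost of arithmetic is absorbed in the stated bounds.

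A real random variable $Y$ is \emph{$s$-subgaussian} if $\E e^{\lambda Y}\le e^{\lambda^2s^2/2}$ for all real $\lambda$. We use the following standard facts, see~\cite{BLM}.

\begin{proposition}[Maximal inequality]\label{prop:max}
If $Y_1,\dots,Y_M$ are $s$-subgaussian, then $\E\max_iY_i\le s\sqrt{2\ln M}$ and $\E\max_iY_i^2=\OO(s^2\ln 2M)$.
\end{proposition}

\begin{proposition}[McDiarmid's inequality]\label{prop:mcd}
Let $Y$ be a function of independent variables such that changing the $x$-th variable changes $Y$ by at most $b_x$. Then $\Pr(Y>\E Y+t)\le\exp(-2t^2/\sum_xb_x^2)$ for $t>0$.
\end{proposition}

\section{Notation related to \bcc}\label{sec:sketch}

A \emph{weighted set} is a finite collection $X$ of vectors from $\{0,1\}^m$ with positive integer weights $w(x)$. For such a set, $\cost(X,C)=\sum_xw(x)\hd(x,C)$. We need a deterministic constant-factor approximation for weighted metric $k$-median. Restricting the centers to $X$ loses a factor of at most $2$, so we can state it as follows.

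\begin{proposition}[\cite{MP}]\label{prop:median}
For a weighted set $X$ of $N$ vectors, one can compute deterministically in time $N^{\OO(1)}m$ a set $A\subseteq X$ of at most $k$ vectors such that $\cost(X,A)=\OO(\cost(X,C))$ for every $k$-tuple $C$ of binary vectors.
\end{proposition}

We call the members of $A$ \emph{anchors}. We write $a(x)$ for an anchor nearest to $x$, and $\Phi=\cost(X,A)$. For a weighted instance we fix an optimal solution $C^*=(c_1^*,\dots,c_k^*)$ of cost $\opt$, and let $\sigma(x)$ be the index of a center of $C^*$ nearest to $x$.

\begin{definition}[Good sketch]
A \emph{sketch} $S$ is a list of \emph{items} $(y,j,\omega)$ with $y\in\{0,1\}^m$, $j\in[k]$ and $\omega>0$. Put $F_S(C)=\sum_{(y,j,\omega)\in S}\omega\,\hd(y,c_j)$. The sketch is \emph{$\delta$-good} if
\[
F_S(C^*)\le e^{\delta}\opt\qquad\text{and}\qquad F_S(C)\ge e^{-\delta}\cost(X,C)\quad\text{for every solution }C.
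\]
\end{definition}

The \emph{full sketch}, with the items $(x,\sigma(x),w(x))$ for $x\in X$, is $0$-good. Let $\best(S)$ be a solution minimizing $F_S$. Since $F_S$ is a sum over coordinates, $\best(S)$ is found by scanning each $R_i$ separately, with $\OO((|S|+k)2^\rho m)$ operations. If $S$ is $\delta$-good, then
\begin{equation}\label{eq:best}
\cost(X,\best(S))\le e^\delta F_S(\best(S))\le e^\delta F_S(C^*)\le e^{2\delta}\opt .
\end{equation}

\section{Sampling weights for linear codes}\label{sec:weights}

Suppose that a codeword is chosen after seeing a random sign for every coordinate. The next lemma says that a light codeword cannot correlate much with the signs, except at the few coordinates where $\tau_x$ is large.

\begin{lemma}[Weight Lemma]\label{lem:weights}
Let $\VV\subseteq\F_2^N$ be a subspace of dimension at most $\rho$, where $\rho\ge1$, and let $\omega_1,\dots,\omega_N>0$. There are $\tau_1,\dots,\tau_N>0$ with $\sum_x\tau_x\le2\rho$ such that the following holds. If $\xi$ is uniform in $\{-1,1\}^N$ and $v\in\VV$ is any function of $\xi$, then
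\[
\sum_{x=1}^N\frac{\omega_x}{\tau_x}\bigl(\E[\xi_xv_x]\bigr)^2\le\E[\omega(v)].
\]
\end{lemma}

\begin{proof}
An \emph{experiment} is a pair $(g,u)$ of jointly distributed random vectors, where $u\in\VV$ and $g\in\mathbb R^N$ has independent $1$-subgaussian coordinates. Its \emph{profile} is $(b_1^2,\dots,b_N^2)$, where $b_x=\E[g_x(-1)^{u_x}]$. By Proposition~\ref{prop:max},
\[
\|b\|_2^2=\E\sum_xb_xg_x(-1)^{u_x}\le\E\max_{u'\in\VV}\sum_xb_xg_x(-1)^{u'_x}\le\|b\|_2\sqrt{2\rho\ln2}.
\]
So the closed convex hull $K$ of all profiles is compact, and $\sum_xI_x\le2\rho\ln2$ for all $I\in K$.

\begin{claim}\label{cl:compose}
Let $v$ be as in the lemma, and put $p_x=\E[v_x]$ and $\beta_x=\E[\xi_xv_x]$. The affine map $T$ given by $T(I)_x=(1-2p_x)^2I_x+4\beta_x^2$ sends $K$ into $K$.
\end{claim}

\begin{proof}
It suffices to show that $T$ sends profiles to profiles. Take an experiment $(g,u)$ independent of $\xi$. Let $u'=u+v\in\VV$ and $\xi'_x=\xi_x(-1)^{u_x}$. Conditioned on $(g,u)$, the vector $\xi'$ is uniform. Hence the $2N$ coordinates of $g$ and $\xi'$ are independent. Moreover,
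\[
\E[g_x(-1)^{u'_x}]=(1-2p_x)b_x,\qquad \E[\xi'_x(-1)^{u'_x}]=\E[\xi_x(-1)^{v_x}]=-2\beta_x .
\]
For any angles $\varphi_x$, the variables $g'_x=g_x\cos\varphi_x+\xi'_x\sin\varphi_x$ are independent and $1$-subgaussian. Choose $(\cos\varphi_x,\sin\varphi_x)$ parallel to $((1-2p_x)b_x,-2\beta_x)$. Then the profile of $(g',u')$ has entries $(1-2p_x)^2b_x^2+4\beta_x^2$.
\end{proof}

Let $I\in K$ maximize $\sum_x\omega_x\ln(I_x+\frac\rho{2N})$, and set $\tau_x=I_x+\frac\rho{2N}$. These numbers do not depend on $v$, and $\sum_x\tau_x\le(2\ln2+\frac12)\rho\le2\rho$. By Claim~\ref{cl:compose} and convexity of $K$, the derivative of the objective at $I$ in the direction $T(I)-I$ is not positive. That is,
\[
\sum_x\frac{\omega_x}{\tau_x}\bigl(4\beta_x^2-4p_x(1-p_x)I_x\bigr)\le0 .
\]
Since $0\le I_x\le\tau_x$, we obtain $\sum_x\omega_x\beta_x^2/\tau_x\le\sum_x\omega_xp_x=\E[\omega(v)]$.
\end{proof}

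\section{Warm up: Small sketches and a deterministic PTAS}\label{sec:sampling}

We first show how to remove a constant fraction of the items of a sketch.

\begin{lemma}\label{lem:halve}
Let $S$ be a sketch with $N\ge72\rho$ items, and put $\gamma=\sqrt{\rho/N}$ and $F^*=F_S(C^*)$. One can delete at least $N/8$ items and double the weights of some others so that the resulting sketch $S'$ satisfies
\[
F_{S'}(C^*)\le(1+6\gamma)F^*\quad\text{and}\quad F_{S'}(C)\ge(1-2\gamma)F_S(C)-24\gamma F^*\ \text{ for every solution } C.
\]
\end{lemma}

\begin{proof}
Let the items be $(y_x,j_x,\omega_x)$ for $x\in[N]$. The space $\VV=\{(t[j_x])_{x\in[N]}:t\in\VV(\RR)\}$ has dimension at most $\rho$. For a solution $C$ and a coordinate $i$, define
\[
e_i=\{x: y_x[i]\ne c^*_{j_x}[i]\},\qquad v_i=\{x:c_{j_x}[i]\ne c^*_{j_x}[i]\}.
\]
Then $v_i\in\VV$, the set $e_i$ does not depend on $C$, and $F_S(C)=\sum_i\omega(e_i\oplus v_i)$. Put $\ell_x=\omega_x\hd(y_x,c^*_{j_x})$. We have $F^*=\sum_i\omega(e_i)=\sum_x\ell_x$, and
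\begin{equation}\label{eq:tri}
\sum_i\omega(v_i)\le F_S(C)+F^*.
\end{equation}

Take $\tau$ from Lemma~\ref{lem:weights}. Let $L$ be the set of all $x$ with $\tau_x\le8\gamma^2$ and $\ell_x\le4F^*/N$. Each condition fails for at most $N/4$ items, so $|L|\ge N/2$. For a uniformly random $\xi\in\{-1,1\}^N$, obtain $S'$ by multiplying the weight of each $x\in L$ by $1+\xi_x$ and deleting the items of weight zero. Then
\begin{equation}\label{eq:split}
F_{S'}(C)-F_S(C)=\sum_{x\in L}\xi_x\ell_x+\sum_i\sum_{x\in v_i\cap L}\xi_x\omega_x-2\sum_i\sum_{x\in v_i\cap e_i\cap L}\xi_x\omega_x .
\end{equation}
The middle term is handled by the flipping argument of~\cite{OS,BKMT}.

\begin{claim}\label{cl:flip}
With probability at least $2^{-\rho}$, we have $\sum_{x\in v\cap L}\xi_x\omega_x\ge0$ for all $v\in\VV$.
\end{claim}

\begin{proof}
Let $v\in\VV$ act on sign vectors by negating the coordinates in $v$. This decreases $\sum_{x\in L}\xi_x\omega_x$ by $2\sum_{x\in v\cap L}\xi_x\omega_x$. So a vector maximizing $\sum_{x\in L}\xi_x\omega_x$ in its orbit has the stated property. Every orbit has at most $2^\rho$ elements.
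\end{proof}

For the last term of~\eqref{eq:split}, define
\[
\Psi(\xi)=\sum_{i=1}^m\max_{v\in\VV}\Bigl(\sum_{x\in v\cap e_i\cap L}\xi_x\omega_x-\gamma\,\omega(v)\Bigr).
\]

\begin{claim}\label{cl:psi}
$\E\Psi\le2\gamma F^*$.
\end{claim}

\begin{proof}
Fix $i$, let $v=v(\xi)$ attain the $i$-th maximum, and put $\beta_x=\E[\xi_xv_x]$. By the inequality of arithmetic and geometric means and by Lemma~\ref{lem:weights},
\[
\sum_{x\in e_i\cap L}\omega_x\beta_x\le\sum_{x\in e_i\cap L}\Bigl(\gamma\frac{\omega_x}{\tau_x}\beta_x^2+\frac{\omega_x\tau_x}{4\gamma}\Bigr)\le\gamma\,\E[\omega(v)]+2\gamma\,\omega(e_i).
\]
Thus the $i$-th maximum has expectation at most $2\gamma\,\omega(e_i)$. Now sum over $i$.
\end{proof}

Changing $\xi_x$ for $x\in L$ changes each of $\Psi$ and $\sum_{x\in L}\xi_x\ell_x$ by at most $2\ell_x$, and $\sum_{x\in L}\ell_x^2\le4(F^*)^2/N$. By Proposition~\ref{prop:mcd} and Claim~\ref{cl:psi}, each of the events
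\[
\Psi>8\gamma F^*,\qquad\sum_{x\in L}\xi_x\ell_x>6\gamma F^*,\qquad\sum_{x\in L}\xi_x\ell_x<-6\gamma F^*
\]
has probability at most $e^{-4.5\rho}$. (If $F^*=0$, they are impossible.) Fewer than $|L|/4$ items are deleted with probability at most $e^{-|L|/8}\le e^{-4.5\rho}$. Since $4e^{-4.5\rho}<2^{-\rho}$, some $\xi$ has the property of Claim~\ref{cl:flip} and avoids all four events. For this $\xi$ we have $F_{S'}(C^*)\le(1+6\gamma)F^*$. By~\eqref{eq:split} and~\eqref{eq:tri}, every solution $C$ satisfies
\[
F_{S'}(C)-F_S(C)\ge-6\gamma F^*-2\Bigl(\Psi+\gamma\sum_i\omega(v_i)\Bigr)\ge-24\gamma F^*-2\gamma F_S(C).\qedhere
\]
\end{proof}

\begin{lemma}[Sampling Lemma]\label{lem:sampling}
Let $0<\eps\le10^{-4}$ and $0\le\delta\le1/4$, and let $S$ be a $\delta$-good sketch with $N$ items. There is a $(\delta+2400\eps)$-good sketch with at most $\rho/\eps^2$ items. It is obtained from $S$ by deleting items and multiplying each remaining weight by some $2^b$, where $b$ is an integer with $0\le b\le7\log(2+\eps^2N)$.
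\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:halve} as long as more than $\rho/\eps^2$ items remain. There are at most $7\log(2+\eps^2N)$ rounds. In each round $\gamma<\eps$, and $\gamma$ grows by a factor of at least $\sqrt{8/7}$ per round. Hence the values of $\gamma$ sum to at most $16\eps$.

Suppose that the current sketch $S$ is $\delta'$-good with $\delta'\le1/2$. For every solution $C$ we have $F^*\le e^{\delta'}\cost(X,C)\le e^{2\delta'}F_S(C)\le3F_S(C)$. Therefore $F_{S'}(C)\ge(1-74\gamma)F_S(C)\ge e^{-148\gamma}F_S(C)$, and $S'$ is $(\delta'+148\gamma)$-good. By induction, the parameter never exceeds $\delta+2400\eps\le1/2$.
\end{proof}

Lemma~\ref{lem:sampling} applied to the full sketch, together with~\eqref{eq:best}, already gives a deterministic PTAS: trying all possible small sketches takes time $(kn)^{\OO(\rho/\eps^2)}m$. The next two sections remove $n$ from the base of the power.

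\section{Sampling from a small pool}\label{sec:pool}

\begin{lemma}\label{lem:pool}
Consider a weighted instance with $N$ vectors, total weight $W$ and anchor set $A$. Let $\eps$ be below a sufficiently small constant, and let $t=k^3/\eps^2$. In time $(N+t)^{\OO(1)}m$ one can construct $\OO((N+t)^2)$ \emph{pools}, each a list $(y_1,\omega_1),\dots,(y_t,\omega_t)$ of vectors with weights, such that for some pool there is an $\OO(\eps)$-good sketch consisting of
\begin{itemize}
\item[$(i)$] one item $(y_l,j_l,\omega_l)$ for each $l\in[t]$, and
\item[$(ii)$] at most one item $(a,j,\nu)$ for each $a\in A$ and $j\in[k]$, where $\nu$ is an integer power of two and $\eps\le\nu\le10kW$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $z_x=x\oplus a(x)$, and let $W_a$ be the total weight of the vectors with anchor $a$.

\paragraph{Construction.}
Let
\[
\pi(x)=\frac{w(x)|z_x|}{2\Phi}+\frac{w(x)}{2kW_{a(x)}},
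\]
where the first term is omitted if $\Phi=0$. Then $\sum_x\pi(x)\le1$. Take the smallest prime $q\ge\max\{2N,t\}$. Fill an array indexed by $\Z_q$ with vectors of $X$ so that each $x$ occupies a fraction $p(x)\ge\pi(x)/2$ of the cells. This is possible because $\sum_x\lceil q\pi(x)/2\rceil\le q$. The weights $\omega(x)=w(x)/(tp(x))$ satisfy
\begin{equation}\label{eq:omega}
\omega(x)|z_x|\le4\Phi/t\qquad\text{and}\qquad\omega(x)\le4kW_{a(x)}/t .
\end{equation}
Each pair $(s_0,s_1)\in\Z_q^2$ defines a pool: $y_l$ is the vector in cell $s_0+ls_1$, and $\omega_l=\omega(y_l)$.

\paragraph{Correctness.}
Choose the pair at random, so that the $y_l$ are pairwise independent with distribution $p$. For a real or vector valued function $f$ on $X$, let $D(f)=\sum_l\omega_lf(y_l)-\sum_xw(x)f(x)$. It has mean zero, and
\begin{equation}\label{eq:var}
\E\|D(f)\|_2^2\le\sum_xw(x)\omega(x)\|f(x)\|_2^2 .
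\end{equation}
Partition $X$ into at most $k^2$ nonempty parts $Q$ according to the pair $(a(x),\sigma(x))$. In sums over $Q$, we write $(a,j)$ for the pair of $Q$. Define
\[
\alpha_Q=D(1_Q),\qquad \zeta_Q=D(z\,1_Q),\qquad \beta=D(|z|),\qquad Z=|\beta|+\sum_Q\frac{\|\zeta_Q\|_2^2}{\eps\,w(Q)} .
\]
Let $\nu_Q$ be the smallest power of two that is at least $|\alpha_Q|+\eps w(Q)$. By~\eqref{eq:omega} we have $|\alpha_Q|\le4kW$, so $\eps\le\nu_Q\le10kW$. Let $S$ consist of the items $(y_l,\sigma(y_l),\omega_l)$ and $(a,j,\nu_Q)$, and let $S_0$ be the full sketch.

For $x\in Q$ we have $\hd(x,c_j)=\hd(a,c_j)+|z_x|-2\ip{z_x}{c_j\oplus a}$, with the real inner product. Hence
\[
F_S(C)-F_{S_0}(C)=\beta+\sum_Q\Bigl((\nu_Q+\alpha_Q)\hd(a,c_j)-2\ip{\zeta_Q}{c_j\oplus a}\Bigr).
\]
Also $2|\ip{\zeta_Q}{c_j\oplus a}|\le\eps w(Q)\hd(a,c_j)+\|\zeta_Q\|_2^2/(\eps w(Q))$. By the choice of $\nu_Q$,
\begin{align}
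F_S(C)&\ge F_{S_0}(C)-Z\ge\cost(X,C)-Z\quad\text{for all }C,\label{eq:poollow}\\
F_S(C^*)&\le\opt+Z+3Z'+3\eps\Gamma,\label{eq:poolup}
\end{align}
where $Z'=\sum_Q|\alpha_Q|\hd(a,c_j^*)$ and $\Gamma=\sum_Qw(Q)\hd(a,c^*_j)$.

The triangle inequality gives $\Gamma\le\Phi+\opt=\OO(\opt)$. By~\eqref{eq:omega} and~\eqref{eq:var}, we have $\E\beta^2\le4\Phi^2/t$ and $\E\|\zeta_Q\|_2^2\le4w(Q)\Phi/t$. Thus $\E Z\le2\Phi/\sqrt t+4k^2\Phi/(\eps t)=\OO(\eps\,\opt)$.

To bound $Z'$, let $x\in Q$. Since $c_j^*$ is nearest to $x$, we have $\hd(a,c_j^*)\le2|z_x|+\hd(a,C^*)$. Moreover, $W_a\hd(a,C^*)\le\Gamma$. So~\eqref{eq:omega} gives $\omega(x)\hd(a,c_j^*)=\OO(k\,\opt/t)$. By the Cauchy--Schwarz inequality and~\eqref{eq:var},
\[
(\E Z')^2\le k^2\sum_Q\sum_{x\in Q}w(x)\omega(x)\hd(a,c^*_j)^2=\OO(k^3\,\Gamma\,\opt/t)=\OO(\eps^2\opt^2).
\]
Hence some pool has $Z+Z'=\OO(\eps\,\opt)$. Every solution costs at least $\opt$, so~\eqref{eq:poollow} and~\eqref{eq:poolup} show that its sketch is $\OO(\eps)$-good.
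\end{proof}

\section{Coresets in deterministic linear time}\label{sec:coreset}

A weighted set $Y$ is an \emph{$\eta$-coreset} of $X$ if $e^{-\eta}\cost(X,C)\le\cost(Y,C)\le e^\eta\cost(X,C)$ for every $k$-tuple $C$ of binary vectors. We start with a polynomial-time construction.

\begin{lemma}\label{lem:compress}
There is a constant $c\ge2$ with the following property. Given $0<\eta\le1$ and a weighted set $X$ of $N$ vectors with total weight $W$, one can compute deterministically in time $k^{\OO(1/\eta^2)}N^cm$ an $\eta$-coreset with $k^{\OO(1/\eta^2)}\log2W$ vectors and total weight at most $W$.
\end{lemma}

\begin{proof}
It suffices to achieve relative error $\OO(\eta)$ and then rescale $\eta$. Compute the anchors. If $\Phi=0$, we merge equal vectors and are done. Otherwise let $\Delta(x)$ be the smallest number of the form $2^i\Phi/W$, with an integer $i\ge0$, that is at least $\hd(x,a(x))$. Then $\sum_xw(x)\Delta(x)\le3\Phi$. Group the vectors by the triple
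\[
\bigl(a(x),\ \Delta(x),\ \lfloor\hd(x,a(x))/(\eta\Delta(x))\rfloor\bigr).
\]
Since $\hd(x,a(x))\le\Phi$, there are $\OO(k\eta^{-1}\log2W)$ groups. Put $\Lambda=(2k)^{1/\eta^2}$ and $T=\lceil2\Lambda/\eta^2\rceil$. A group of weight at most $T^2$ is kept unchanged. Every other group $G$, with parameters $a$ and $\Delta$, is replaced by $T$ of its vectors as follows. Adding $a$ modulo $2$ to all vectors and centers, we may assume $a=0$.

\paragraph{Construction.}
Let $s^2=\eta^2\Delta/\ln2k$ and let $g$ have the Gaussian distribution $\mathcal N(0,s^2I_m)$. The density of $\mathcal N(x,s^2I_m)$ with respect to this distribution is $L_x(g)=\exp(\ip xg/s^2-|x|/(2s^2))$. In the Hilbert space of square-integrable functions of $g$, we have
\[
\ip{L_x}{L_y}=\exp(\ip xy/s^2)\le\Lambda\qquad\text{for }x,y\in G .
\]
Let $\bar L$ be the weighted mean of the $L_x$ over $G$. Choose $y_1,\dots,y_T\in G$ in turn, each time minimizing the norm of $U_i=\sum_{l\le i}(L_{y_l}-\bar L)$. Averaging over $y_i$ with the weights of $G$ shows that some choice gives $\|U_i\|^2\le\|U_{i-1}\|^2+\Lambda$. These norms are computed from the inner products above, and evaluating those to within $T^{-\OO(1)}$ guarantees an increase of at most $2\Lambda$. Therefore $\|U_T/T\|\le\eta$. Each $y_l$ receives weight $\lfloor w(G)/T\rfloor$. The bounds on size, weight and time follow.

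\paragraph{Correctness.}
Fix $C$ and let $D=\hd(a,C)+2\Delta$. A center $c_j$ with $|c_j|>D$ is not nearest to any vector of $G$. For $z\in\mathbb R^m$, let $f(z)$ be the minimum of $|c_j|-2\ip z{c_j}$ over the other centers. Then $\hd(x,C)=|x|+f(x)$ for $x\in G$. By Proposition~\ref{prop:max}, for every $z$,
\[
\E(f(z+g)-f(z))^2\le4\,\E\max_{|c_j|\le D}\ip g{c_j}^2=\OO(s^2D\ln2k)=\OO(\eta^2D^2).
\]
Taking $z=0$ and using $0\le f(0)\le D$, we see that $f$ has norm $\OO(D)$ in our Hilbert space. Taking $z=x$ gives $f(x)=\E f(x+g)\pm\OO(\eta D)=\ip f{L_x}\pm\OO(\eta D)$. Finally, $|x|$ varies by at most $\eta\Delta$ on $G$. So the mean of $\hd(\cdot,C)$ over $y_1,\dots,y_T$ differs from its weighted mean over $G$ by at most $|\ip f{U_T/T}|+\OO(\eta D)=\OO(\eta D)$.

Rounding the weights down adds a relative error of at most $1/T\le\eta$. Since $D\le\hd(x,C)+3\Delta(x)$ for all $x\in G$, the total error over all groups is $\OO(\eta)(\cost(X,C)+\Phi)=\OO(\eta)\cost(X,C)$.
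\end{proof}

\begin{lemma}\label{lem:coreset}
For a multiset $X$ of $n$ vectors, an $\eps$-coreset with $k^{\OO(1/\eps^2)}\log2n$ vectors and total weight at most $n$ can be computed deterministically in time $k^{\OO(1/\eps^2)}nm$.
\end{lemma}

\begin{proof}
Let $c$ be as in Lemma~\ref{lem:compress}, and let $\lambda=1+\frac1{2c+2}$. Take a small constant multiple $\eta_0$ of $\eps$ and a large constant $b$, and define
\[
\eta_i=\lambda^{-i/2}\eta_0,\qquad L_i=b\,\eta_i^{-2}\log k=\lambda^iL_0,\qquad N_i=\lceil2^{L_i}\rceil .
\]
Round $i=0,1,\dots$ starts with $n_i$ vectors, where $n_0=n$. If $n_i>N_i$, we split them into at most $2n_i/N_i$ parts of size at most $N_i$, and replace each part by an $\eta_i$-coreset from Lemma~\ref{lem:compress}. If $n_i\le N_i$, we apply the lemma once with accuracy $\eta_0$ and stop. The total error is at most $\eta_0+\sum_i\eta_i\le\eps$, and the output has the required size and weight.

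By induction, a part in round $i$ has weight at most $N_0\cdots N_i=2^{\OO(L_i)}$. For large $b$ it therefore shrinks to $2^{\OO(L_i/b)}\cdot\OO(L_i)\le\frac122^{L_i/2}$ vectors, in time $\OO(N_i^{c+1}m)$. Thus $n_{i+1}\le n_i2^{-L_i/2}$, and
\[
n_i\le n\,2^{-(L_0+\dots+L_{i-1})/2}=n\,2^{-(c+1)(L_i-L_0)} .
\]
Every round, including the last, takes time $\OO(n_iN_i^cm)=\OO(2^{(c+1)L_0-L_i}nm)$. The sum over all rounds is $2^{\OO(L_0)}nm=k^{\OO(1/\eps^2)}nm$.
\end{proof}

\section{Putting everything together: Proof of Theorem~\ref{thm:main}}\label{sec:main}

It suffices to achieve ratio $e^{\OO(\eps)}$ for $\eps$ below a small constant. Let $t=k^3/\eps^2$, $s=\rho/\eps^2$ and $b_0=\lceil7\log(2+2k^3)\rceil$.

\paragraph{Algorithm.}
\begin{enumerate}
\item Compute an $\eps$-coreset $Y$ of $X$ by Lemma~\ref{lem:coreset}.
\item Compute the anchors $A$ of $Y$ and the pools of Lemma~\ref{lem:pool}.
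\item For each pool, form the list $\mathcal U$ of the following items:
\begin{itemize}
\item $(y_l,j,2^b\omega_l)$ for $l\in[t]$, $j\in[k]$ and integers $0\le b\le b_0$;
\item $(a,j,2^b)$ for $a\in A$, $j\in[k]$ and integers $b$ with $\eps\le2^b\le10kn2^{b_0}$.
\end{itemize}
For each sublist $S$ of $\mathcal U$ with at most $s$ items, compute $\best(S)$.
\item Among all computed solutions, return one of least cost on $Y$.
\end{enumerate}

\paragraph{Correctness.}
By Lemma~\ref{lem:pool}, some pool has an $\OO(\eps)$-good sketch for the instance $(Y,k,\RR)$ with at most $t+k^2\le2k^3/\eps^2$ items. Lemma~\ref{lem:sampling} turns it into an $\OO(\eps)$-good sketch with at most $s$ items, and this sketch is a sublist of $\mathcal U$. By~\eqref{eq:best}, the output is an $e^{\OO(\eps)}$-approximate solution for $Y$. Since $Y$ is an $\eps$-coreset, it is also one for $X$.

\paragraph{Running time.}
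The dimension $\rho$ is found by Gaussian elimination in time $\OO(k^22^\rho m)$. Step~1 takes time $k^{\OO(1/\eps^2)}nm$ and leaves $N=k^{\OO(1/\eps^2)}\log2n$ vectors. We have $|\mathcal U|=\OO(k^5(\eps^{-2}+\log n))$. For every $0<\lambda\le1$, the number of sublists tried for one pool is
\[
\sum_{i\le s}\binom{|\mathcal U|}{i}\le\lambda^{-s}(1+\lambda)^{|\mathcal U|}\le\lambda^{-s}e^{\lambda|\mathcal U|}.
\]
If $\lambda$ is a small constant multiple of $k^{-5}$, this is at most $k^{\OO(s)}\sqrt n$. There are $\OO((N+t)^2)$ pools, and each sublist needs $\OO((s+k)2^\rho m+kNm)$ operations. Hence Steps 2--4 take time $k^{\OO(s)}\sqrt n\,(\log2n)^{\OO(1)}m\le k^{\OO(\rho/\eps^2)}nm$. This proves Theorem~\ref{thm:main}. \qed

\section{Lower bounds: Proofs of Theorems~\ref{thm:lower} and~\ref{thm:lowerrank}}\label{sec:lower}

In a \emph{signed graph}, every edge $e=zz'$ has a sign $s_e\in\{-1,1\}$. An assignment $y$ of signs to the vertices \emph{satisfies} $e$ if $y_z=s_ey_{z'}$. Let $\sat_y(E)$ be the number of satisfied edges in a set $E$, and let $\unsat(G)$ be the least possible number of unsatisfied edges of $G$. When all signs are $-1$, this is \textsc{Max-Cut}. Dinur's quasilinear PCP~\cite{Din} and the linear-size reductions of Papadimitriou and Yannakakis~\cite{PY} give the following.

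\begin{proposition}\label{prop:pcp}
There are constants $d\ge2$ and $0<\gamma<1$ and a polynomial-time algorithm with the following property. It maps a 3-CNF formula with $M$ clauses to an integer $t$ and a graph $G$ with $N\le M\log^{\OO(1)}M$ edges, all of sign $-1$, and with all degrees between $1$ and $d$. If the formula is satisfiable, then $\unsat(G)\le t$. Otherwise $\unsat(G)\ge t+\gamma N$.
\end{proposition}

We fix such a graph $G$ with $N$ large. In both theorems we may decrease $\beta$, so we assume $\beta<1/(1+\theta)$. We choose $\eps$ so that $k/\eps^2$, respectively $r^2/\eps^2$, is $\Theta(N^{1+\beta})$. Then $k$, respectively $r^2$, is at most $N^{1-\Omega(1)}$. The instances below have size $2^{\OO(k)}N^{\OO(1)}$, respectively $N^{\OO(1)}$, and are built in time polynomial in their size. An algorithm as in the theorems would therefore solve them in time $2^{N^{1-\Omega(1)}}$. To contradict Almost ETH, it remains to show that a $(1+\eps)$-approximation decides the formula.

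\subsection{Testing edges with random signs}

Let $\mu(s)$ be the expected absolute value of a sum of $s$ independent uniform signs. The function $\mu$ is nondecreasing, and Stirling's formula gives $\mu(s)=\kappa\sqrt s+\OO(1/\sqrt s)$ with $\kappa=\sqrt{2/\pi}$. For a set $E$ of edges in a signed graph of maximum degree at most $d$, its \emph{test vector} is
\[
T_E=\frac1d\sum_{e=zz'\in E}g_e(1_z+s_e1_{z'}),
\]
where the $g_e$ are independent uniform signs and $1_z$ is a unit vector. Its entries lie in $[-1,1]$, and
\begin{equation}\label{eq:test}
\E|\ip{T_E}y|=\tfrac2d\,\mu(\sat_y(E)).
\end{equation}

\begin{lemma}\label{lem:gap}
Let $G'$ be a signed graph with $\unsat(G')=\unsat(G)$. Suppose that its edges are divided into $q=o(N)$ possibly empty classes of at most $B$ edges each. Pad every class to exactly $H=\lceil4B/\gamma\rceil$ edges by adding disjoint edges of sign $-1$ on new vertices, and put
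\[
V=\max_y\frac1q\sum_{\text{classes }E}\mu(\sat_y(E)).
\]
Then an estimate of $V$ with additive error $o(N/(q\sqrt B))$ decides the formula.
\end{lemma}

\begin{proof}
We may restrict the maximum to assignments satisfying all added edges. If a class has $f\le B$ unsatisfied edges, then
\[
\frac f{2\sqrt H}\le\sqrt H-\sqrt{H-f}\le\Bigl(1+\frac\gamma2\Bigr)\frac f{2\sqrt H}.
\]
Hence $2q\sqrt H(\sqrt H-V/\kappa)$ lies between $\unsat(G)-\OO(q)$ and $\unsat(G)+\gamma N/2+\OO(q)$. The estimate determines this quantity up to $o(N)$, which separates the two cases of Proposition~\ref{prop:pcp}.
\end{proof}

From now on bits are written as signs, coordinates are called rows, and input vectors are called columns. In both problems one gives \emph{labels} to the rows and columns, and each pair of labels predicts a sign. In clustering, a row label is a tuple of its relation, a column label is an index $j\in[k]$, and the prediction is the $j$-th entry of the tuple. In rank approximation, the labels are $u,v\in\F_2^r$ and the prediction is $(-1)^{\ip uv}$.

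A \emph{fractional instance} has $m$ rows and an efficiently samplable, finitely supported distribution of columns from $[-1,1]^m$. Its \emph{value} is the maximum, over all labelings, of the expected product of entry and prediction for a uniform row and a random column.

\begin{lemma}\label{lem:round}
Let $\ell=k$ for clustering and $\ell=r$ for rank approximation. From a fractional instance one can sample an ordinary instance with $(m\ell/\eps)^{\OO(1)}$ rows and columns such that, with probability at least $0.99$, the cost of any $(1+\eps)$-approximate solution determines the value of the fractional instance up to $3\eps$.
\end{lemma}

\begin{proof}
Each row and column has at most $2^\ell$ possible labels. Sample $n=\OO(m\ell/\eps^2)$ columns. By Proposition~\ref{prop:mcd} and a union bound over the row labelings, the value changes by at most $\eps/2$. Next, repeat all rows equally often to get $m'\ge n$ rows. This keeps the value, since for fixed column labels all copies of a row have the same best label. Finally, round each entry independently to a sign with the same expectation. By a union bound over the at most $2^{\ell(m'+n)}$ labelings, the value changes by $\OO(\sqrt{\ell/n})\le\eps/2$. The optimal cost of the resulting instance is $m'n(1-\text{value})/2\le m'n$, so a $(1+\eps)$-approximation determines its value up to $2\eps$.
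\end{proof}

\subsection{Constrained clustering}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Divide the edges of $G$ into $q=\lfloor k/2\rfloor$ classes of at most $B=\lceil N/q\rceil$ edges, and pad them as in Lemma~\ref{lem:gap}. A vertex meets at most $d$ classes, and a class meets at most $2H$ vertices. So we can greedily distribute the vertices among $h=2dH$ \emph{main rows} such that no class meets two vertices of one row.

There are two centers $c_E^+$ and $c_E^-$ for each class $E$. If $k$ is odd, the relations force the last center to repeat the first. The relation of a main row has one tuple for each assignment $y$ to its vertices. In this tuple, $c_E^\pm$ has entry $\pm y_z$ if $E$ meets the vertex $z$ of the row, and $\pm1$ if it meets none. Thus solutions correspond to assignments $y$. A random column chooses a uniform class $E$. It has entry $T_E[z]$ in the row of each vertex $z$ that meets $E$, and $0$ in the other main rows.

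We also give the classes pairwise orthogonal sign vectors from a Hadamard matrix. In additional rows, the columns and centers of class $E$ carry the vector of $E$; for the centers this is enforced by one-tuple relations. We repeat rows so that the main rows make up one third of all rows.

The average product of a column of class $E$ with the better of $c_E^+,c_E^-$ is $\frac23+\frac1{3h}|\ip{T_E}y|$. With a center of another class it is at most $\frac13$. By~\eqref{eq:test}, the instance has value $\frac23+\frac{2V}{3dh}$. By Lemma~\ref{lem:round}, a $(1+\eps)$-approximation yields $V$ up to $\OO(\eps B)$. Since $\eps\sqrt B=\Theta(N^{-\beta/2})$, this error is $o(\sqrt B)=o(N/(q\sqrt B))$, and Lemma~\ref{lem:gap} applies.
\end{proof}

\subsection{Low GF(2)-rank approximation}

Here no relations are available, so we first show how to impose linear constraints on the labels. In an \emph{instance with lists}, every row and every column must take its label from a given coset in $\F_2^r$.

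\begin{lemma}\label{lem:lists}
Consider a fractional instance with lists and with value $\alpha$, in which every list is a coset of one of $D$ given subspaces $Z_1^\perp,\dots,Z_D^\perp$. In polynomial time and with probability at least $0.99$, one can construct a fractional instance without lists, with the same $r$, whose value is a known number plus $\alpha/(20D+21)^2$.
\end{lemma}

\begin{proof}
Let $Z_0=\F_2^r$ and $\lambda=1/20$. We describe the new instance with weights on rows and columns. They are realized by repeating rows and by normalizing the column distribution. The original rows have total weight $\lambda$, and so do the original columns.

For $i=0,\dots,D$, choose a multiset $P_i$ of $\OO(r+\log D)$ random vectors of $Z_i$. With probability at least $0.99$, for all $i$ and all $v\notin Z_i^\perp$, at least a quarter of the $p\in P_i$ have $\ip pv=1$. Add an \emph{auxiliary row} for each $p\in P_i$, with total weight $1$ for each $i$. Add an \emph{auxiliary column} of kind $i$ for each $q\in Z_i$, again with total weight $1$ for each $i$. The new entries are as follows.
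\begin{itemize}
\item An auxiliary row $p$ and an auxiliary column $q$ meet in $(-1)^{\ip pq}$.
\item An original row with list $u+Z_i^\perp$ has $(-1)^{\ip uq}$ in each auxiliary column $q$ of kind $i$.
\item An original column with list $v+Z_i^\perp$ has $(-1)^{\ip pv}$ in each auxiliary row $p\in P_i$.
\end{itemize}
All other new entries are $0$. Call a labeling \emph{proper} if it respects the lists and labels every auxiliary row and column by its own vector. A proper labeling predicts all nonzero new entries correctly, and the original entries carry a fraction $(20D+21)^{-2}$ of the weight. So it suffices to show that an optimal labeling is proper after a change of basis.

The \emph{loss} of a labeling is the weighted sum of the absolute values of the entries whose sign is predicted wrongly. An optimal labeling minimizes the loss, so its loss is at most $\lambda^2$. Let $u_p$ be its label of the row $p\in P_0$, and let $\delta(q,v)$ be the fraction of $p\in P_0$ with $\ip{u_p}v\ne\ip pq$. Then
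\[
\delta(q+q',v+v')\le\delta(q,v)+\delta(q',v'),\qquad\text{and}\qquad\delta(q,0)\ge1/4\quad\text{for }q\ne0 .
\]
By Markov's inequality on the columns of kind $0$, at least two thirds of all $q\in\F_2^r$ have some $v$ with $\delta(q,v)\le3\lambda^2$. Every $q$ is a sum of two such vectors, so there is a map $T$ with $\delta(q,T(q))\le6\lambda^2$ for all $q$. If $T(q)=T(q')$, then $\delta(q+q',0)\le12\lambda^2<1/4$ and $q=q'$. Hence $T$ is a bijection. If $T(q'')=T(q)+T(q')$, then $\delta(q+q'+q'',0)\le18\lambda^2<1/4$ and $q''=q+q'$. Hence $T$ is linear.

Replace every row label $u$ by $T^\top u$ and every column label $v$ by $T^{-1}v$. No prediction changes, and now $\delta(q,q)\le6\lambda^2$ for all $q$. Averaging over $q$ shows that at most a $12\lambda^2$ fraction of $P_0$ is mislabeled. A mislabeled auxiliary column is therefore wrong on at least a fraction $1/4-12\lambda^2\ge1/5$ of $P_0$, and such columns have total weight at most $5\lambda^2$.

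We finish by using that each single label is optimal given the others; losses below are per unit of weight. A mislabeled auxiliary row loses at least $1/2-5\lambda^2$ on the columns of kind $0$, while its own vector would lose at most $5\lambda^2+\lambda$. So all auxiliary rows are labeled properly. An improperly labeled column then loses at least $1/4$, while a proper label loses at most $\lambda$. So all columns are labeled properly. Finally, an original row labeled outside its list loses at least $1/2$, while a label from its list loses at most $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowerrank}]
First let $\theta=0$, so $r=1$. Put all edges of $G$ in one class $E$ and pad it. The rows are the $m=\OO(N)$ vertices, and the random column is $T_E$. Row labels form an assignment $y$, and each column is predicted either by $y$ or by the all-ones vector, to which it is orthogonal. Since $T_E$ is symmetric,~\eqref{eq:test} shows that the value is $V/(dm)$. Lemma~\ref{lem:round} yields $V$ up to $\OO(\eps N)=o(\sqrt N)$, which suffices by Lemma~\ref{lem:gap}.

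Now let $\theta>0$. Put $p=\lfloor r/4\rfloor$, $\ell=\lceil\log p\rceil$ and $\TT=\{0\}\cup\{\pm2^i:0\le i<\ell\}\subseteq\Z_p$. Below, $\tilde\OO$ hides factors polylogarithmic in $N$.

\paragraph{Routing.}
Give each vertex of $G$ an independent uniform \emph{position} in $\Z_p^2$. Replace each edge by a path of length $2\ell$ whose first edge has sign $-1$ and whose other edges have sign $1$. Position its inner vertices as follows. Write the difference of the two end positions as a pair of integers in $\{0,\dots,p-1\}$, and let step $i=0,\dots,2\ell-1$ add $2^i$ times the pair of their $i$-th binary digits. The new graph $G'$ has maximum degree at most $d$, and $\unsat(G')=\unsat(G)$. It is bipartite, with sides $\mathsf L$ and $\mathsf R$.

For $a,b\in\Z_p$ and $\tau,\tau'\in\TT$, let the class $E(a,b,\tau,\tau')$ consist of the edges joining side $\mathsf L$ at position $(a,b)$ to side $\mathsf R$ at position $(a+\tau,b+\tau')$. These $q=p^2|\TT|^2=o(N)$ classes partition the edges. Split the edges of $G$ into at most $2d$ matchings. Within one matching, the $i$-th vertices of the paths have independent uniform positions. As $N/p^2\ge N^{\Omega(1)}$, Chernoff's bound shows that with high probability every class has at most $B=\tilde\OO(N/p^2)$ edges. Pad the classes as in Lemma~\ref{lem:gap}, giving the new vertices the sides and positions of their class. Each position now holds at most $h=H|\TT|^2$ vertices of each side. We number them.

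\paragraph{The instance with lists.}
Let $\Omega=\{\mathsf L,\mathsf R\}\times\Z_p$. A label is a pair of vectors from $\F_2^\Omega$, and the lists fix the remaining $r-4p$ coordinates to zero.

There is a row $(S,a,i)$ for each $(S,a)\in\Omega$ and $i\in[h]$. Its list consists of the pairs $(1_{(S,a)},u)$ with $u$ supported on side $S$. We read $(-1)^{u[S,b]}$ as the sign of the $i$-th vertex of side $S$ at position $(a,b)$. Thus row labelings describe exactly the assignments $y$.

A random column chooses $b$, $\tau$ and $\tau'$ uniformly. For every $a$ it draws the test vector of $E(a,b,\tau,\tau')$ and writes its entries in the rows $(\mathsf L,a,\cdot)$ and $(\mathsf R,a+\tau,\cdot)$, according to the numbering of the vertices. Unused entries are $0$. Its list consists of the pairs
\[
\bigl(v,\ 1_{(\mathsf L,b)}+1_{(\mathsf R,b+\tau')}\bigr)\qquad\text{with } v[\mathsf L,a]=v[\mathsf R,a+\tau]\text{ for all }a .
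\]
All lists are cosets of $D\le|\TT|+2=\OO(\log N)$ subspaces.

\paragraph{Correctness.}
For a column as above, the sum of the products of entries and predictions is
\[
\sum_{a\in\Z_p}(-1)^{v[\mathsf L,a]}\,\ip{T_{E(a,b,\tau,\tau')}}y .
\]
The best $v$ turns every term into its absolute value. There are $2ph$ rows, so by~\eqref{eq:test} the value of the instance is $V/(dh)$. By Lemmas~\ref{lem:lists} and~\ref{lem:round}, a $(1+\eps)$-approximation yields $V$ up to $\OO(\eps D^2h)=\tilde\OO(\eps N/p^2)$. The ratio of this error to $N/(q\sqrt B)$ is $\tilde\OO(\eps\sqrt N/p)=\tilde\OO(N^{-\beta/2})=o(1)$. By Lemma~\ref{lem:gap}, this decides the formula.
\end{proof}

\end{document}
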